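\documentclass[aps,superscriptaddress,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Completeness and unitarity in energy-dependent noncommutative quantum mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate when the energy-dependent noncommutative Schr\"{o}dinger equation of Harko and Liang defines a consistent quantum theory. For a class of unbounded Hamiltonians with a nonlinear, and not necessarily analytic, energy dependence we prove a two-sided Parseval inequality with explicit constants. It follows that the stationary states form a Riesz basis, and that their superpositions evolve unitarily in an equivalent scalar product. The result applies to the original equation in any dimension, for general smooth potentials of quadratic growth and weak, saturating noncommutative strengths. With a suitable map to canonical variables it also covers unbounded strengths and general confining potentials in the plane. For the potential $r^{\nu}$, commuting momenta, and a coordinate strength proportional to $E^{\beta}$, the states have positive norm and are complete if and only if $\beta<2/\nu$. If both strengths are increasing power laws of the same sign, states of nonpositive norm accumulate at the energy at which the algebra degenerates, provided that it exceeds a zero point energy. The levels and their norms do not depend on the map to canonical variables, while the basis property does.
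\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Attempts to combine gravitation with the uncertainty principle suggest that an event cannot be localized more sharply than the Planck length \cite{DFR}. One way of building this limitation into the theory is to let the coordinates fail to commute. The idea goes back to Snyder \cite{Snyder}, and it reappears for open strings in a background field \cite{SW}. For constant commutators the resulting quantum mechanics is well understood. The oscillator and the Landau problem were solved in \cite{NP,BNS}, where a critical point at which the algebra degenerates was also found. In \cite{Bastos} the physical predictions were shown to be independent of the linear map, called the $D$ map, that expresses the noncommuting variables through canonical ones.

Harko and Liang \cite{HL} proposed that the strengths $\theta$ and $\eta$ of the coordinate and momentum commutators run with the energy, like coupling constants. This leads to the equation
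\begin{equation}\label{stat}
H(E)\psi=E\psi ,
\end{equation}
or, when $E$ is replaced by $i\hbar\partial_t$, to a Schr\"{o}dinger equation that is fractional in time. They obtained the stationary states of the free particle and of the harmonic oscillator. The Klein-Gordon and Dirac oscillators were later solved in the same framework \cite{Rouabhia}, and an energy-dependent oscillator on a space with constant noncommutativity had been treated in \cite{Benchikha}.

These solutions concern quadratic systems, and by themselves they do not define a quantum theory. The solutions of Eq.~(\ref{stat}) are eigenvectors of different operators. Their conserved norms may be negative, they may be linearly dependent, and they may fail to span the Hilbert space. The modified closure relation quoted in \cite{HL} comes from \cite{FLM}, where it was shown to fail in general unless the energy dependence is linear. In \cite{FLM,Znojil} Eq.~(\ref{stat}) was rewritten as an ordinary eigenvalue problem on the span of its solutions, under the assumption that they are independent. The dependence of the model on the $D$ map was also left open in \cite{HL}.

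The closest rigorous results known to us are of two kinds. Expansion theorems for interactions that depend on the energy like a resolvent were proved in \cite{Motovilov,AL}. Markus and Matsaev \cite{MM1,MM2} considered smooth bounded self-adjoint operator functions on a finite interval, uniformly negative at one end and uniformly positive at the other. Under a positivity condition on the derivative they reduced the spectral problem to that of one operator similar to a self-adjoint one (see also \cite{ADS}). In our problem the energy dependence is not of resolvent type, and $E-H(E)$ is unbounded below at every energy.

Our aim is \textit{to prove positivity, completeness and unitarity for general potentials, without solving the Schr\"{o}dinger equation, and to locate the points where these properties are lost}. The main tool is the inequality
\begin{equation}\label{main}
\frac{1-e^{-\pi\kappa}}{\pi\kappa}\,\|f\|^2\leq\sum_n|\langle\psi_n,f\rangle|^2\leq\frac{e^{\pi\kappa}-1}{\pi\kappa}\,\|f\|^2 ,
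\end{equation}
in which $f$ is any vector, $\psi_n$ are the stationary states with their conserved normalization, and $\kappa$ measures the energy dependence of $H$. For $\kappa=0$ both constants are equal to one, and we have Parseval's identity.

The plan of the paper is the following. Section~\ref{sect1} fixes the model, and identifies the quantities that are independent of the $D$ map. Inequality (\ref{main}) and its consequences are derived in Section~\ref{sect2}. In Section~\ref{sect3} we apply them to the equation of \cite{HL} in its original form, and in Section~\ref{sect4} to unbounded strengths. Section~\ref{sect5} discusses the results and their limits.

\section{The energy-dependent algebra and its Schr\"{o}dinger equation}\label{sect1}

In this Section we collect the definitions that will be needed. We consider the algebra
\begin{equation}\label{alg}
[\widehat x,\widehat y]=i\theta(E),\qquad [\widehat p_x,\widehat p_y]=i\eta(E),\qquad [\widehat x_i,\widehat p_j]=ig(E)\delta_{ij},\qquad E>0,
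\end{equation}
with the Hamiltonian $H(E)=\widehat{\bm p}^{\,2}/2m+V(\widehat{\bm x})$. Two choices of $g$ appear in \cite{HL}. The algebra is postulated with $g=\hbar$, while the calculations use the Seiberg-Witten map
\begin{equation}\label{SWmap}
\widehat x_i=x_i-\frac{\theta_{ij}(E)}{2\hbar}p_j,\qquad \widehat p_i=p_i+\frac{\eta_{ij}(E)}{2\hbar}x_j .
\end{equation}
In the plane $\theta_{ij}=\theta\epsilon_{ij}$ and $\eta_{ij}=\eta\epsilon_{ij}$, and this map gives $g=\hbar+\theta\eta/4\hbar$. The two choices coincide for $\eta=0$. The power law model is
\begin{equation}\label{power}
\eta(E)=\eta_0\left(\frac{E}{E_0}\right)^{\alpha},\qquad \theta(E)=\theta_0\left(\frac{E}{E_0}\right)^{\beta},\qquad \alpha,\beta>0 .
\end{equation}

The Energy Coupling model of \cite{HL} is Eq.~(\ref{stat}). Their time operator model is
\begin{equation}\label{frac}
i\hbar\partial_t\Psi=H(i\hbar\partial_t)\Psi .
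\end{equation}
We read it with the Liouville rule, according to which $i\hbar\partial_t$ is replaced by $E$ when it acts on $e^{-iEt/\hbar}$. The two models then have the same stationary states.

\subsection{Regular families and the conserved norm}

We set $s=\ln(E/E_0)$, and we denote $d/ds$ by a dot and $d/dE$ by a prime. Scalar products are antilinear in the first argument. Operators are treated as quadratic forms, $B[\psi]=\langle\psi,B\psi\rangle$, and $|B|\leq C$ means $-C\leq B\leq C$. For Hermitian forms this implies $|\langle\phi,B\psi\rangle|\leq C[\phi]^{1/2}C[\psi]^{1/2}$.

We call the family $H(E)$ \textit{regular} on an interval if it has the following properties.
\begin{itemize}
\item The forms $H(E)$ are closed and strictly positive, they have a common dense domain $\mathcal D$ in an infinite-dimensional Hilbert space $\mathcal H$, and the associated operators have compact resolvent.
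\item For $\psi\in\mathcal D$ the function $H(E)[\psi]$ is of class $C^2$, and $|\dot H|$ and $|\ddot H|$ are locally bounded by a multiple of $H$.
\end{itemize}
The norms $H(E)[\psi]^{1/2}$ on $\mathcal D$ are then locally uniformly equivalent, and $H(E+h)=H(E)+hH'(E)+O(h^2)$ in the norm of operators from $\mathcal D$ to its dual $\mathcal D^*$.

The continuity equation assigns to a solution of Eq.~(\ref{stat}) the norm \cite{FLM,HL}
\begin{equation}\label{norm}
N[\psi]=\|\psi\|^2-H'(E)[\psi].
\end{equation}
A nonzero solution with $N[\psi]\leq0$ will be called a \textit{ghost}.

\subsection{Dependence on the $D$ map}\label{Dmap}

Let $\lambda_1(E)\leq\lambda_2(E)\leq\cdots$ be the eigenvalues of $H(E)$, so that the energy levels are the roots of $\lambda_j(E)=E$. By first order degenerate perturbation theory \cite{Kato}, the right derivatives of the branches that meet at a level are the eigenvalues of $H'(E)$ restricted to the eigenspace. Hence the eigenvalues of the form $N$ on this eigenspace are the numbers $1-\lambda_j'(E+0)$.

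If $g^2\neq\theta\eta$, two $D$ maps for the algebra (\ref{alg}) differ at each energy by a linear canonical transformation. By the Stone-von Neumann theorem this transformation is implemented by a unitary operator \cite{Folland}, so the two maps give the same functions $\lambda_j(E)$. Therefore \textit{the levels and their multiplicities are the same for all $D$ maps, and the eigenvalues of $N$ are the same for all $D$ maps that give a regular family}.

The same formula detects ghosts. Suppose that $H$ is regular on $[E_a,E_b]$, and that
\begin{equation}\label{ghost}
\lambda_j(E_a)\leq E_a,\qquad \lambda_j(E_b)>E_b
\end{equation}
for some $j$. At the largest root of $\lambda_j(E)=E$ in this interval we have $\lambda_j'(E+0)\geq1$. Hence \textit{the interval contains a ghost}.

\section{The completeness relation for energy-dependent Hamiltonians}\label{sect2}

We now derive inequality (\ref{main}). The noncommutative origin of the Hamiltonian plays no role in this Section. We assume only that \textit{$H(E)$ is regular on $(0,\infty)$, and that for some constants $\delta>0$ and $\kappa\geq0$}
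\begin{equation}\label{hyp}
\dot H\leq(1-\delta)H,\qquad |\ddot H-2\dot H|\leq\kappa\,(H-\dot H).
\end{equation}
For example, a finite sum $H=\sum_j(E/E_0)^{\gamma_j}H_j$ with $H_j\geq0$ and $\gamma_j<1$ satisfies these inequalities with
\begin{equation}\label{sumpow}
\delta=\min_j(1-\gamma_j),\qquad \kappa=\max_j\frac{|\gamma_j|(2-\gamma_j)}{1-\gamma_j}.
\end{equation}

\subsection{The energy levels}

We introduce the forms
\begin{equation}
T=\frac{H}{E},\qquad A=-\dot T=\frac{H-\dot H}{E},\qquad W=\ddot T-T=\frac{\ddot H-2\dot H}{E}.
\end{equation}
Conditions (\ref{hyp}) become $A\geq\delta T$ and $|W|\leq\kappa A$. Since $\dot A=-T-W$, we have $|\dot A|\leq C_0A$ with $C_0=\kappa+1/\delta$. Consequently $T(s)\geq\int_s^\infty A(s')ds'\geq A(s)/C_0$, and
\begin{equation}\label{AT}
\delta T\leq A\leq C_0T .
\end{equation}

By the min-max principle the eigenvalues $\tau_n=\lambda_n/E$ of $T$ obey
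\begin{equation}\label{tau}
e^{-C_0h}\tau_n(s)\leq\tau_n(s+h)\leq e^{-\delta h}\tau_n(s),\qquad h\geq0 .
\end{equation}
Thus each equation $\tau_n(s)=1$ has exactly one root $s_n$. The roots are nondecreasing in $n$, and they tend to infinity because $\tau_n(0)$ does. The levels, counted with multiplicity, are $E_n=E_0e^{s_n}$, $n\geq1$.

For a solution of Eq.~(\ref{stat}) we have $T[\psi]=\|\psi\|^2$, and so
\begin{equation}
N[\psi]=A[\psi]\geq\delta\|\psi\|^2 .
\end{equation}
There are no ghosts. In each level we choose an $N$-orthonormal basis, and we denote the resulting states by $\psi_n$.

\subsection{The Green function}

For an energy-independent Hamiltonian, completeness follows by rotating $E$ to $Ee^{i\varphi}$ in the resolvent. Our $H(E)$ need not have an analytic continuation. We therefore use an approximate continuation, and we control the error through a differential inequality, a device adapted from Mourre's work on positive commutators \cite{Mourre}. Let
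\begin{equation}
M(s,\varphi)=1-\cos\varphi\;T(s)+i\sin\varphi\;A(s),\qquad 0\leq\varphi\leq\pi .
\end{equation}
For $0<\varphi<\pi$ we have $\mathrm{Im}\,M\geq\delta\sin\varphi\,T$, so $M:\mathcal D\to\mathcal D^*$ is invertible by the Lax-Milgram lemma. It is also invertible at $\varphi=\pi$, and at $\varphi=0$ when $s$ is not one of the $s_n$.

We fix $f\in\mathcal H$ with $\|f\|=1$, and we define
\begin{equation}
u=M^{-1}f,\qquad \tilde u=(M^{\dagger})^{-1}f,\qquad G(s,\varphi)=\langle f,u\rangle,\qquad Y=-\mathrm{Im}\,G .
\end{equation}
The imaginary parts of $M[u]=\overline G$ and $M^{\dagger}[\tilde u]=G$ give
\begin{equation}\label{Y}
Y=\sin\varphi\,A[u]=\sin\varphi\,A[\tilde u]\geq0 .
\end{equation}

The operator $M$ is locally Lipschitz in norm, and its matrix elements are of class $C^1$. By the resolvent identity $G$ is of class $C^1$, with $\partial G=-\langle\tilde u,(\partial M)u\rangle$. Now
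\begin{equation}
\partial_\varphi M=\sin\varphi\,T+i\cos\varphi\,A,\qquad i\partial_sM=\sin\varphi\,(T+W)+i\cos\varphi\,A ,
\end{equation}
and hence $(\partial_\varphi-i\partial_s)G=\sin\varphi\,\langle\tilde u,Wu\rangle$. By $|W|\leq\kappa A$ and Eq.~(\ref{Y}), the modulus of the right hand side is at most $\kappa Y$. Taking the imaginary part we find an approximate Cauchy-Riemann equation,
\begin{equation}\label{CR}
\left|\partial_\varphi Y+\partial_s\,\mathrm{Re}\,G\right|\leq\kappa Y .
\end{equation}

Next we need the behavior of $G$ for large $|s|$. On the line $\varphi=\pi$ it is real, and equal to $G_\pi(s)=\langle f,v\rangle$, where $v=(1+T)^{-1}f$. We have
\begin{equation}\label{Gpi}
\dot G_\pi=A[v]>0,\qquad G_\pi(-\infty)=0,\qquad G_\pi(+\infty)=1 .
\end{equation}
The first limit holds because $\tau_1\to\infty$ as $s\to-\infty$. For the second we use
$1\geq G_\pi\geq2\,\mathrm{Re}\langle f,\chi\rangle-\|\chi\|^2-T[\chi]$, valid for all $\chi\in\mathcal D$. Here $T[\chi]\to0$ as $s\to+\infty$, and $\chi$ can be taken arbitrarily close to $f$. In particular $\int\dot G_\pi\,ds=1$.

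The resolvent identity also gives $G-G_\pi=\langle\tilde u,[(1+\cos\varphi)T-i\sin\varphi\,A]v\rangle$. With $\Gamma(\varphi)=1+\delta^{-1}\cot(\varphi/2)$, Eqs.~(\ref{AT}), (\ref{Y}) and (\ref{Gpi}) yield
\begin{equation}\label{est1}
|G-G_\pi|\leq\Gamma(\varphi)\left(\sin\varphi\;Y\,\dot G_\pi\right)^{1/2}.
\end{equation}
Since $Y\leq|G-G_\pi|$, it follows that
\begin{equation}\label{est2}
|G-G_\pi|\leq\Gamma^2(\varphi)\sin\varphi\;\dot G_\pi .
\end{equation}

We now multiply the two inequalities contained in (\ref{CR}) by $e^{\mp\kappa\varphi}$, and we integrate over $s_-\leq s\leq s_+$ and $\epsilon\leq\varphi\leq\pi$, using $Y(s,\pi)=0$. Let $s_-\to-\infty$ along a sequence on which the integrable function $\dot G_\pi$ tends to zero. By (\ref{est2}), $G(s_-,\varphi)\to0$ uniformly on $[\epsilon,\pi]$, and we obtain
\begin{equation}\label{rect}
\int_\epsilon^\pi e^{-\kappa(\varphi-\epsilon)}\,\mathrm{Re}\,G(s_+,\varphi)\,d\varphi\leq\int_{-\infty}^{s_+}Y(s,\epsilon)\,ds\leq\int_\epsilon^\pi e^{\kappa(\varphi-\epsilon)}\,\mathrm{Re}\,G(s_+,\varphi)\,d\varphi .
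\end{equation}

Letting $s_+\to+\infty$ in the same way shows that $\int Y(s,\epsilon)ds\leq\pi e^{\pi\kappa}$ for every $\epsilon\in(0,\pi)$. We integrate (\ref{est1}) over $s$, and apply this bound together with the Cauchy-Schwarz inequality. As $\Gamma\sqrt{\sin\varphi}=O(\varphi^{-1/2})$, the function $|G-G_\pi|$ is integrable over the whole strip $\mathbb R\times(0,\pi)$. Hence there is a sequence of values $s_+\to+\infty$, different from all the $s_n$, along which
\begin{equation}\label{seq}
\int_0^\pi|G(s_+,\varphi)-1|\,d\varphi\to0 .
\end{equation}

\subsection{The limit of real energies}

We show that, if $s_+$ is not one of the $s_n$,
\begin{equation}\label{poles}
\lim_{\epsilon\to0}\int_{-\infty}^{s_+}Y(s,\epsilon)\,ds=\pi\sum_{s_n<s_+}|\langle\psi_n,f\rangle|^2 .
\end{equation}

Consider first the half-line on which $\tau_1(s)\geq4$, and let $\epsilon\leq\pi/3$. There
\begin{equation}
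\tfrac14T[u]\leq\cos\epsilon\;T[u]-\|u\|^2=-\mathrm{Re}\,G\leq\|u\|\leq\left(T[u]/\tau_1\right)^{1/2}.
\end{equation}
Thus $T[u]\leq16/\tau_1$, and $Y\leq16C_0\epsilon/\tau_1$. By (\ref{tau}) the function $1/\tau_1$ is integrable on this half-line, which therefore contributes $O(\epsilon)$. On a compact set containing no $s_n$, the inverse $M^{-1}$ stays bounded as $\epsilon\to0$, and by Eq.~(\ref{Y}) the contribution is again $O(\epsilon)$.

Near a level $s_*$ we put $z=s-s_*+i\epsilon$. Then
\begin{equation}
M=1-T(s_*)+zA(s_*)+O(|z|^2)
\end{equation}
in norm. We split $\mathcal D$ into the finite-dimensional kernel of $1-T(s_*)$ and its orthogonal complement. The block of $M$ on the complement has a bounded inverse for small $z$, and the off-diagonal blocks are $O(|z|)$. After eliminating the complement we are left on the kernel with $zN+O(|z|^2)$. Since the $\psi_n$ are $N$-orthonormal,
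\begin{equation}
G=\frac1z\sum_{s_n=s_*}|\langle\psi_n,f\rangle|^2+O(1).
\end{equation}
We integrate $-\mathrm{Im}\,G$ over $|s-s_*|<h$, and let first $\epsilon\to0$ and then $h\to0$. The pole gives $\pi$ times its residue, and this proves Eq.~(\ref{poles}).

Finally, we let $\epsilon\to0$ in (\ref{rect}). This is allowed because $G(s_+,\varphi)$ is continuous on $[0,\pi]$. We then let $s_+\to\infty$ along the sequence (\ref{seq}). The outer members tend to $\int_0^\pi e^{\mp\kappa\varphi}d\varphi$, and we arrive at inequality (\ref{main}).

\subsection{Independence of the stationary states}

By (\ref{main}), the operator $B:\ell^2\to\mathcal H$, $Ba=\sum_na_n\psi_n$, is bounded and onto. To see that it is one-to-one, suppose that $Ba=0$, and put $f_n=\sum_{j\leq n}a_j\psi_j$.

The self-adjoint operator $F(s)=2(1+T)^{-1}-1$ satisfies $\|F\|\leq1$ and $F(s_n)\psi_n=0$. By (\ref{Gpi}), its expectation value in any nonzero vector increases strictly with $s$. The numbers $d_n=F(s_n)[f_n]$ therefore obey $d_1=0$ and
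\begin{equation}
d_n=F(s_n)[f_{n-1}]\geq F(s_{n-1})[f_{n-1}]=d_{n-1}.
\end{equation}
Since $d_n\leq\|f_n\|^2\to0$, all of them vanish. Strict monotonicity then forces $f_{n-1}=0$ whenever $s_n>s_{n-1}$. Hence the sum over each level vanishes separately, and $a=0$.

We have obtained the following result. \textit{If a regular family on $(0,\infty)$ satisfies conditions (\ref{hyp}), then each branch $\lambda_n(E)$ gives exactly one level, all stationary states have $N[\psi]\geq\delta\|\psi\|^2$, and the states $\psi_n$ form a Riesz basis of $\mathcal H$ with the bounds (\ref{main}).} A Riesz basis is the image of an orthonormal basis under a bounded operator with bounded inverse, so every vector has a unique, unconditionally convergent expansion in the $\psi_n$.

\subsection{The closure relation and the unitary evolution}\label{unit}

The formal constructions of \cite{FLM,Znojil} can now be carried out on the whole Hilbert space. The operator $S=BB^\dagger=\sum_n|\psi_n\rangle\langle\psi_n|$ lies between the two constants in (\ref{main}), and $S^{-1/2}B$ is unitary. Thus
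\begin{equation}\label{closure}
\langle\psi_m,S^{-1}\psi_n\rangle=\delta_{mn},\qquad \sum_n|\psi_n\rangle\langle\psi_n|S^{-1}=1 .
\end{equation}

Let $\mathsf H$ be the self-adjoint operator with the orthonormal eigenvectors $S^{-1/2}\psi_n$ and the eigenvalues $E_n$. For every $\Psi_0\in\mathcal H$ there is exactly one superposition of the stationary solutions of Eq.~(\ref{frac}) that takes this initial value, namely
\begin{equation}\label{evol}
\Psi(t)=\sum_n\langle\psi_n,S^{-1}\Psi_0\rangle\,e^{-iE_nt/\hbar}\psi_n=S^{1/2}e^{-i\mathsf Ht/\hbar}S^{-1/2}\Psi_0 .
\end{equation}
\textit{This evolution is unitary in the scalar product $\langle\,\cdot\,,S^{-1}\,\cdot\,\rangle$.} The ordinary norm obeys, for all times,
\begin{equation}\label{drift}
e^{-\pi\kappa}\|\Psi_0\|^2\leq\|\Psi(t)\|^2\leq e^{\pi\kappa}\|\Psi_0\|^2 .
\end{equation}

\section{Quantum evolution with the Seiberg-Witten map}\label{sect3}

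In this Section we apply the general result to the equation of \cite{HL}, that is, to the map (\ref{SWmap}), with the potential in symmetric (Weyl) ordering.

\subsection{General potentials and saturating strengths}

We work in $d$ space dimensions. Let $V$ be smooth, with bounded derivatives of each order larger than one, and let $V\geq m\omega^2r^2/2$ for some $\omega>0$. No symmetry is assumed. In the units $\hbar=m=\omega=1$ we collect the entries of $\theta_{ij}$ and $\eta_{ij}$ into a vector $\mu(E)$ of class $C^2$, and we define
\begin{equation}
\varepsilon=\sup_{E>0}\left(|\mu|+|\dot\mu|+|\ddot\mu|\right).
\end{equation}
An example in the plane is
\begin{equation}\label{sat}
\theta=\frac{\theta_0E^\beta}{E^\beta+E_0^\beta},\qquad \eta=\frac{\eta_0E^\alpha}{E^\alpha+E_0^\alpha},
\end{equation}
with any positive exponents and any signs of the amplitudes, for which $\varepsilon=O(|\theta_0|+|\eta_0|)$. These strengths follow the power laws (\ref{power}) for $E\ll E_0$, and they become constant at high energies.

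Let $H_0=p^2/2+V(\bm x)$ be the commutative Hamiltonian. Its form domain $\mathcal D$ is that of the harmonic oscillator. For $|\mu|\leq1$, the first and second $\mu$-derivatives of the Weyl symbol of $H$ are, together with all their phase space derivatives, uniformly $O(1+x^2+p^2)$. Each of them can therefore be written as $(1+x^2+p^2)a$, where $a$ has bounded derivatives of all orders. The Weyl quantization $\mathrm{Op}$ satisfies
\begin{equation}
\mathrm{Op}(x_j^2a)=x_j\,\mathrm{Op}(a)\,x_j-\tfrac14\mathrm{Op}(\partial_{p_j}^2a),
\end{equation}
and the same identity holds with $x_j$ and $p_j$ exchanged. By the Calder\'{o}n-Vaillancourt theorem, the norm of $\mathrm{Op}(a)$ is bounded by the supremum norms of finitely many derivatives of $a$ \cite{Folland}. Since $H_0\geq(x^2+p^2)/2$, the forms $\partial_\mu H$ and $\partial_\mu^2H$ are uniformly bounded by a multiple of $H_0$. These bounds, and with them the $C^2$ dependence on $\mu$, extend from Schwartz functions to $\mathcal D$ by density.

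For $\varepsilon\leq1$ the chain rule now gives
\begin{equation}
|H-H_0|\leq C\varepsilon H_0,\qquad |\dot H|\leq C\varepsilon H_0,\qquad |\ddot H|\leq C\varepsilon H_0 ,
\end{equation}
where $C\geq1$ depends only on $V$ and $d$. If $C\varepsilon\leq1/4$, then $3H_0/4\leq H\leq5H_0/4$, so the family is regular. Moreover $H-\dot H\geq H_0/2$, and conditions (\ref{hyp}) hold with $\delta=2/3$ and $\kappa=6C\varepsilon$.

Hence \textit{for every such potential, in any dimension, and for all strengths with $\varepsilon\leq1/4C$, the stationary states have positive norm and form a Riesz basis of $L^2(\mathbb R^d)$}. The operator $S$ differs from the identity by $O(\varepsilon)$ in norm, so the usual scalar product is recovered in the commutative limit.

\subsection{The harmonic oscillator}

Let us turn to the pure power laws (\ref{power}), with arbitrary $\theta_0,\eta_0>0$. For $V=kr^2/2$ in the plane, the map (\ref{SWmap}) gives\footnote{The effective elastic constant is thus $k+\eta^2/4m\hbar^2$. The value $k+\eta^2/8m\hbar^2$ used in \cite{HL} misses a factor of two in the second term.}
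\begin{equation}\label{osc}
H=\frac{p^2}{2m}+\frac{kr^2}{2}+\frac{k\theta^2}{8\hbar^2}p^2+\frac{\eta^2}{8m\hbar^2}r^2-\left(\frac{\eta}{2m\hbar}+\frac{k\theta}{2\hbar}\right)L_z .
\end{equation}
In a sector $L_z=\hbar m_\phi$ with $m_\phi\leq0$ this is a regular family. It is a sum of nonnegative terms with the exponents $0$, $\alpha$, $\beta$, $2\alpha$ and $2\beta$, so Eq.~(\ref{sumpow}) applies.

Therefore \textit{for $\alpha,\beta<1/2$ the energy-dependent Laguerre functions form a Riesz basis in every sector with $m_\phi\leq0$, with bounds that do not depend on the amplitudes or on $m_\phi$}. The restriction on $m_\phi$ cannot simply be dropped, as we will see in Section~\ref{crit}.

\subsection{The free particle}\label{free}

For $k=0$ the same argument requires only $\alpha<1/2$, and this value is sharp. In the sector $m_\phi=0$ the levels solve $E=(2n+1)\eta(E)/2m$, $n\geq0$. For $\alpha<1$ the states, normalized in $L^2$, are
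\begin{equation}
\phi_n=\sqrt{\frac{\sigma_n}{\pi}}\,e^{-\sigma_nr^2/2}L_n(\sigma_nr^2),\qquad \sigma_n=\sigma_0(2n+1)^{\alpha/(1-\alpha)},
\end{equation}
where $\sigma_n$ is the value of $\sigma(E)=\eta(E)/2\hbar^2$ at the $n$th level. They all have $N=1-\alpha>0$.

Now let $1/2\leq\alpha<1$, so that $\sigma_n\geq(2n+1)\sigma_0$. From $x^j/j!\leq4^je^{x/4}$ we get $|L_n(x)|\leq\sum_j\binom njx^j/j!\leq5^ne^{x/4}$ for $x\geq0$. It follows that, as $R\to\infty$,
\begin{equation}
\sum_n\|\phi_n\|_{L^2(r>R)}\leq\sqrt2\sum_n5^ne^{-(2n+1)\sigma_0R^2/4}=O\left(e^{-\sigma_0R^2/4}\right).
\end{equation}
A convergent series in the $\phi_n$ has bounded coefficients, so its sum has a Gaussian tail. A wave function that decays only exponentially cannot be expanded. Hence \textit{for $0<\alpha<1$ the $\phi_n$ form a basis of the radial functions if and only if $\alpha<1/2$}.

On the other hand, we may compose the map (\ref{SWmap}) with the canonical dilation $\bm x\to\bm x/\sqrt{\sigma(E)}$, $\bm p\to\sqrt{\sigma(E)}\,\bm p$. In this new $D$ map the states are the ordinary Laguerre functions, which form an orthonormal basis for all $\alpha<1$. Thus \textit{the basis property depends on the $D$ map}, although the levels and the norms do not.

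\section{Quantum evolution with unbounded noncommutative strengths}\label{sect4}

The last example suggests that growing strengths call for a $D$ map that scales with the energy. In this Section we use such a map to treat general confining potentials in the plane.

\subsection{The scaling map and the Hamiltonian}

Let $\theta$, $\eta$ and $g$ be of class $C^2$, with $\theta>0$ and $\rho^2=g^2-\theta\eta>0$. In terms of canonical variables with $[Q_j,P_l]=i\delta_{jl}$ we set
\begin{equation}\label{scal}
\widehat x=\sqrt\theta\,Q_1,\qquad \widehat y=\sqrt\theta\,P_1,\qquad \widehat p_x=\frac{gP_1+\rho P_2}{\sqrt\theta},\qquad \widehat p_y=\frac{-gQ_1+\rho Q_2}{\sqrt\theta}.
\end{equation}
These operators satisfy (\ref{alg}). At fixed energy this is the type of representation used in \cite{NP,BNS}. Differentiation gives
\begin{equation}\label{flow}
\dot{\widehat{\bm x}}=\frac\beta2\,\widehat{\bm x},\qquad \dot{\widehat{\bm p}}=b\,\widehat{\bm p}+c\,(\widehat y,-\widehat x),
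\end{equation}
where
\begin{equation}
\beta(E)=\frac{\dot\theta}{\theta},\qquad b(E)=\frac{\dot\rho}{\rho}-\frac\beta2,\qquad c(E)=\frac\rho\theta\,\frac{d}{ds}\left(\frac g\rho\right).
\end{equation}

A general potential requires an ordering prescription. We use one that preserves inequalities,
\begin{equation}\label{order}
V(\widehat{\bm x})=\int V(\sqrt\theta\,\bm\xi)\,d\Pi(\bm\xi),
\end{equation}
with $\Pi$ a normalized positive operator measure for the mode $(Q_1,P_1)$. Either of the following choices may be made.
\begin{itemize}
\item The coherent state (anti-Wick) ordering, $d\Pi=|\bm\xi\rangle\langle\bm\xi|d^2\xi/2\pi$ \cite{Folland}.
\item For central potentials, $\Pi=\sum_n\mu_n|n\rangle\langle n|$, where $|n\rangle$ are the number states and $\mu_n$ is the uniform probability measure on the circle $|\bm\xi|^2=2n+1$. Then $V(\widehat{\bm x})$ is the usual function of the operator $\widehat x^2+\widehat y^2$. For the oscillator this is the ordering of \cite{HL}.
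\end{itemize}
In both cases $\Pi$ assigns a compact operator to every disc, and
\begin{equation}\label{Pi}
\int|\bm\xi|^2d\Pi\geq Q_1^2+P_1^2,\qquad \Pi(|\bm\xi|\geq1)\geq\tfrac12 .
\end{equation}
The second bound holds because the trace of $\Pi(|\bm\xi|<1)$ is $1/2$ or $0$, respectively.

We assume that $V\geq0$ is continuous, tends to infinity as $r\to\infty$, and is of class $C^2$ along rays for $r>0$, with
\begin{equation}\label{class}
r\partial_rV\leq\nu V,\qquad |r\partial_rV|+|(r\partial_r)^2V|\leq CV
\end{equation}
for some $\nu,C>0$. This includes all finite sums of terms $a_j(\phi)r^{\nu_j}$ with $0<\nu_j\leq\nu$ and positive continuous coefficients. Unless $c\equiv0$, we also assume that $V\geq m\omega^2r^2/2$ for some $\omega>0$.

Let us check that the family is regular. The kinetic form $K=\|\widehat{\bm p}\psi\|^2/2m$ and the potential form $U=V(\widehat{\bm x})[\psi]$ are closed on their maximal domains, which contain the Hermite functions. By (\ref{class}) the forms $U$ at different energies are comparable. If $c\equiv0$, the momenta at different energies are proportional. Otherwise they differ in addition by multiples of $\widehat x$ and $\widehat y$, and by (\ref{Pi})
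\begin{equation}\label{xU}
\|\widehat{\bm x}\psi\|^2\leq\frac{2U}{m\omega^2}.
\end{equation}
In both cases the domain of $K+U$ does not depend on $E$. Eqs.~(\ref{flow}), (\ref{class}) and (\ref{xU}), with dominated convergence in (\ref{order}), show that $H[\psi]$ is of class $C^2$, and that
\begin{equation}\label{C1}
|\dot H|\leq C_1H,\qquad |\ddot H|\leq C_1H .
\end{equation}
For a given potential, $C_1$ depends only on bounds for $\beta$, $b$, $c$ and their first derivatives.

To prove compactness, consider the set of states with $\|\psi\|\leq1$ and $H[\psi]\leq1$. On this set $e^{i\bm l\cdot\widehat{\bm p}}\to1$ uniformly as $\bm l\to0$, because $K\leq1$. Moreover,
\begin{equation}
\|\Pi(|\bm\xi|>R)\psi\|^2\leq\Big[\inf_{|\bm\xi|>R}V(\sqrt\theta\,\bm\xi)\Big]^{-1},
\end{equation}
which is small for large $R$. Since $\Pi(|\bm\xi|\leq R)$ is compact on the first mode, $(e^{i\bm k\cdot\widehat{\bm x}}-1)\Pi(|\bm\xi|\leq R)\to0$ in norm as $\bm k\to0$. So $e^{i\bm k\cdot\widehat{\bm x}}\to1$ uniformly on the set as well. For $\rho\neq0$ these two families generate all the phase space translations. A bounded subset of $L^2$ on which both the position and the momentum translations are equicontinuous is relatively compact \cite{Pego}. Hence the resolvent is compact. Finally, $\lambda_1>0$ because $\widehat p_x$ has no eigenvectors.

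\subsection{The completeness criterion}

Assume that $\beta\geq0$, and that $\beta$, $b$, $c$ and their first $s$-derivatives are bounded. We denote by $\beta_+$, $b_+$ and $c_+$ the suprema of $\beta$, $b$ and $|c|$. From Eqs.~(\ref{flow}), (\ref{class}) and (\ref{xU}) we find
\begin{equation}
\dot K\leq2b_+K+\frac{2c_+}{m\omega}\sqrt{KU},\qquad \dot U\leq\frac{\nu\beta_+}{2}U .
\end{equation}
Thus $(H-\dot H)[\psi]$ is bounded below by a fixed quadratic form in $\sqrt K$ and $\sqrt U$. This form is positive definite if
\begin{equation}\label{crit1}
2b_+<1,\qquad \nu\beta_+<2,\qquad c_+^2<m^2\omega^2\,(1-2b_+)\left(1-\frac{\nu\beta_+}{2}\right),
\end{equation}
the last condition being absent when $c\equiv0$. The first of conditions (\ref{hyp}) then holds for some $\delta>0$, and by (\ref{C1}) the second holds with $\kappa=3C_1/\delta$.

Therefore \textit{under conditions (\ref{crit1}) there are no ghosts, the stationary states in the representation (\ref{scal}) form a Riesz basis, and the evolution (\ref{evol}) is unitary}. The size of $\theta$ is not restricted.

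\subsection{The critical exponents of the power law model}

We take the power laws (\ref{power}) with $g=\hbar$ and $\theta_0>0\geq\eta_0$. In terms of $w=|\theta\eta|/(\hbar^2+|\theta\eta|)$ we have
\begin{equation}
2b=(\alpha+\beta)w-\beta,\qquad |c|=\frac{\alpha+\beta}{2}\,\frac{\hbar|\eta|}{\hbar^2+|\theta\eta|}.
\end{equation}
If $\eta_0=0$, then $b=-\beta/2$ and $c=0$, and the criterion (\ref{crit1}) reduces to $\beta<2/\nu$.

If $\eta_0<0$, then $2b_+=\alpha$. Let
\begin{equation}
\eta_*=|\eta_0|^{\beta/(\alpha+\beta)}\left(\hbar^2/\theta_0\right)^{\alpha/(\alpha+\beta)}
\end{equation}
be the value of $|\eta|$ at the energy where $|\theta\eta|=\hbar^2$. The last factor in $|c|$ is bounded by the increasing function $|\eta|/\hbar$ and by the decreasing function $\hbar/\theta$, and hence by their common value $\eta_*/\hbar$. The derivatives $\dot w=(\alpha+\beta)w(1-w)$ and $\dot c=[\alpha-(\alpha+\beta)w]c$ are bounded. So the criterion is met when
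\begin{equation}\label{crit2}
\alpha<1,\qquad \beta<\frac2\nu,\qquad \left[\frac{(\alpha+\beta)\eta_*}{2m\hbar\omega}\right]^2<(1-\alpha)\left(1-\frac{\nu\beta}{2}\right).
\end{equation}
For given exponents in this range and given $\theta_0$, the last inequality holds for all sufficiently small $|\eta_0|$.

Neither exponent can be raised. Suppose that $V\geq V_0r^\nu$ with $V_0>0$. The uncertainty relation $\widehat{\bm p}^{\,2}\geq|\eta|$ and Eq.~(\ref{Pi}) give
\begin{equation}
\lambda_1(E)\geq\frac{|\eta(E)|}{2m}+\frac{V_0}{2}\,\theta(E)^{\nu/2}.
\end{equation}
If $\beta>2/\nu$, or if $\eta_0\neq0$ and $\alpha>1$, this exceeds $E$ at high energies. Any level can then serve as $E_a$ in (\ref{ghost}). Hence \textit{above the critical exponents the model has either a ghost or no stationary state at all}, and by Section~\ref{Dmap} a change of the $D$ map cannot repair this.

For $V=V_0r^\nu$ and $\eta_0=0$ we can also decide the borderline case $\beta=2/\nu$. Here $V(\widehat{\bm x})/E$ is independent of $E$. It is a function of the occupation number $n_1$ of the first mode, and it tends to infinity with $n_1$. The Hamiltonian commutes with the generator of rotations, $n_1-n_2$. In each of its infinite-dimensional eigenspaces, the bound $T\geq V(\widehat{\bm x})/E$ shows that only finitely many eigenvalues of $T$ ever reach the value one. Each does so at most once, since the kinetic part of $T$ decreases strictly. Every sector thus contains finitely many independent stationary states, and completeness fails.

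Consequently, \textit{for $V=V_0r^\nu$, commuting momenta, and any $\theta_0>0$, the stationary states in the representation (\ref{scal}) have positive norm and are complete if and only if}
\begin{equation}\label{thr}
\beta<\frac2\nu .
\end{equation}
The threshold is $2$ for linear confinement, $1$ for the harmonic oscillator, and $1/2$ for the quartic oscillator.

\subsection{Strengths of equal sign and the critical energy}\label{crit}

It remains to consider the power laws with $\theta_0,\eta_0>0$, for a potential satisfying (\ref{class}) and $V\geq m\omega^2r^2/2$. For both choices of $g$ there is a unique energy $E_c$ at which $g^2=\theta\eta$. It is given by $\theta\eta=\hbar^2$ for $g=\hbar$, and by $\theta\eta=4\hbar^2$ for the Seiberg-Witten algebra. The running thus drives the system through the critical point of \cite{NP,BNS}. Where $g^2<\theta\eta$, we use (\ref{scal}) with $\rho=|g^2-\theta\eta|^{1/2}$, and with $Q_2$ and $P_2$ exchanged. The family is regular on each side of $E_c$.

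At $E_c$ the second mode drops out, and the Hamiltonian becomes
\begin{equation}
H_c=\frac{\eta(E_c)}{2m}\left(Q_1^2+P_1^2\right)+V(\widehat{\bm x}).
\end{equation}
Let $e_c$ be its lowest eigenvalue on the first mode, and let $\chi$ be the corresponding eigenfunction. We take as trial functions the products of $\chi$ with the first $j$ Hermite functions of the second mode. On their span, $H(E)$ tends to $e_c$ times the identity as $E\to E_c$. By the min-max principle,
\begin{equation}
\limsup_{E\to E_c}\lambda_j(E)\leq e_c\qquad\text{for every }j .
\end{equation}

Suppose that $e_c<E_c$, and choose any $E_b\neq E_c$. For $j$ large enough $\lambda_j(E_b)>E_b$, while $\lambda_j(E)<E$ close to $E_c$. So there is a level between $E_c$ and $E_b$. If $E_b>E_c$, criterion (\ref{ghost}) gives a ghost in this interval. Hence \textit{if $e_c<E_c$, the levels accumulate at $E_c$ from both sides, and infinitely many ghosts accumulate there from above}.

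For the oscillator (\ref{osc}) we have $e_c=\eta(E_c)/2m+k\theta(E_c)/2$. If $\alpha,\beta\leq1$, the condition $e_c<E_c$ holds as soon as $E_c\geq E_0$ and $\eta_0/2m+k\theta_0/2<E_0$. The power law oscillator of \cite{HL} with such exponents therefore has ghosts for all sufficiently small positive amplitudes. As the amplitudes decrease $E_c$ moves to infinity, so these states are not seen in a first order expansion of the low levels.

\section{Discussions and concluding remarks}\label{sect5}

We have studied the conditions under which energy-dependent noncommutative quantum mechanics has a probabilistic interpretation and a well defined evolution. The basic result is inequality (\ref{main}), which needs only the two bounds (\ref{hyp}) on the energy derivatives of a regular Hamiltonian. It leads to the exact closure relation (\ref{closure}), to a self-adjoint Hamiltonian with the same levels, and to the bound (\ref{drift}) on the variation of the ordinary norm. Since no special functions are involved, it can also be used for other energy-dependent potentials.

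For the model of \cite{HL} the outcome is governed by the high energy behavior of the strengths. Weak strengths that saturate, as in Eq.~(\ref{sat}), give a consistent theory for any low energy exponents, any signs, and any dimension. Pure power laws of opposite signs, or with commuting momenta, are admissible below the exponents in (\ref{crit2}) and (\ref{thr}), with the stated bound on $\eta_0$, and they fail above them. Pure power laws of equal sign produce ghosts at $E_c$ whenever $e_c<E_c$, and they can then serve only as low energy approximations.

The question of the $D$ map raised in \cite{HL} has a two-part answer. The spectrum and the norms are invariant. The superposition of states of different energies is not, as the free particle of Section~\ref{free} shows. The energy dependence of the map must therefore be specified as part of the model whenever interference or transitions between levels are considered.

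Several cases remain outside our analysis. We have assumed a discrete spectrum, so scattering states are not covered. The uniqueness of the evolution (\ref{evol}) refers to superpositions of states with real positive energies, and we have not classified other solutions of Eq.~(\ref{frac}). The amplitude bound in (\ref{crit2}) is sufficient, and we do not know whether it is needed. Finally, we have not treated the variant of \cite{HL} in which $E$ is replaced by the kinetic energy operator, since it does not have the form (\ref{stat}).

\end{document}
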